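# A short proof of exponential stability for planar magnetohydrodynamics with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Shi and Sun proved that large strong solutions of planar compressible magnetohydrodynamics on an interval, with heat conductivity $\kappa\theta^\beta$ and $\beta\ge0$, have uniformly bounded specific volume and temperature and converge exponentially in $H^1$. We give a short, self-contained proof with no case distinction in $\beta$. Integrating the total energy equation twice in space controls both the temperature and the magnetic pressure along every particle path. The upper bound for the specific volume then follows from a scalar linear differential inequality. Four elementary energy estimates give the remaining bounds and, with the entropy, add up to an exponentially decaying Lyapunov functional.

## 1. Introduction

### The theorem

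In the Lagrangian mass coordinate $x\in(0,1)$, the equations are

$$
\begin{aligned}
v_t&=u_x, & u_t+p_x&=(\mu u_x/v)_x,\\
w_t-b_x&=(\lambda w_x/v)_x, \qquad & (vb)_t-w_x&=(\nu b_x/v)_x,
\end{aligned}\tag{1}
$$

$$
E_t+(up-w\cdot b)_x=(G_x/v)_x. \tag{2}
$$

Here $v>0$ is the specific volume, $\theta>0$ the temperature, $u\in\mathbb R$ and $w\in\mathbb R^2$ the velocities, and $b\in\mathbb R^2$ the transverse magnetic field. We have set

$$
p=\frac{R\theta}{v}+\frac{|b|^2}{2},\qquad
E=c_v\theta+\frac{u^2+|w|^2+v|b|^2}{2},
$$

$$
G=K(\theta)+\frac{\mu u^2+\lambda|w|^2+\nu|b|^2}{2},\qquad
K(\theta)=\frac{\kappa\,\theta^{\beta+1}}{\beta+1}.
$$

The constants $\mu,\lambda,\nu,\kappa,R,c_v$ are positive, and $\beta\ge0$. With $U=(u,w,b)\in\mathbb R^5$, the boundary conditions and the assumptions on the initial data are

$$
U=0,\ \ \theta_x=0\ \text{ at }x=0,1;\qquad
v_0,\theta_0\in H^1,\quad U_0\in H^1_0,\quad \min v_0>0,\quad\min\theta_0>0. \tag{3}
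$$

A *strong solution* on $[0,T_*)$ is a solution with $v,\theta>0$ on $[0,1]\times[0,T_*)$ such that, for every $T<T_*$,

$$
v\in H^1(0,T;H^1),\qquad U,\theta\in L^2(0,T;H^2)\cap H^1(0,T;L^2).
$$

Such a solution is continuous in time with values in $H^1$. Put

$$
v_s=\int_0^1v_0\,dx,\qquad
\theta_s=\int_0^1\Big(\theta_0+\frac{u_0^2+|w_0|^2+v_0|b_0|^2}{2c_v}\Big)dx .
$$

**Theorem.** *Let $\beta\ge0$ and $0<T_*\le\infty$. Every strong solution of (1)–(3) on $[0,T_*)$ satisfies*

$$
C^{-1}\le v\le C,\qquad C^{-1}\le\theta\le C,\qquad
\|(v-v_s,\,u,\,\theta-\theta_s,\,w,\,b)(t)\|_{H^1}\le Ce^{-\eta t}.
$$

*The constants $C,\eta>0$ depend only on $\beta,\mu,\lambda,\nu,\kappa,R,c_v$, the $H^1$ norm of the initial data, $\min v_0$ and $\min\theta_0$.*

A unique strong solution exists with $T_*=\infty$; see [6, 1] for $\beta=0$ and [3] for $\beta>0$. For that solution, the statement above is the main theorem of Huang, Shi and Sun [4]. We use no estimate from the existence theory.

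### Earlier proofs

The large-data theory goes back to Kazhikhov and Shelukhin [8] and Kazhikhov [7], who treated the Navier–Stokes case $w=b=0$, $\beta=0$. The main additional difficulty in magnetohydrodynamics is the upper bound for $v$, because the magnetic pressure enters the equation for $v$ as a growth rate.

The proof in [4] is the only one we know of the full statement. It bounds $v$ by different arguments for $\beta=0$, $0<\beta<1$ and $\beta\ge1$. The first of these needs a logarithmic Gronwall inequality for $\|(\ln v)_x\|_{L^2}$. The derivative estimates split into cases again and use bounds on negative powers of $\theta$. The lower bound for $\theta$ uses finite-time bounds from the existence theory, and the exponential rate is referred to the small-data theory.

Recently Li and Liu [9], followed by Li and Wang [10], proved uniform bounds and convergence without a rate on unbounded domains, for more general viscosities. They bound the time integral of the oscillation of the magnetic pressure over $[s,t]$ by $C\sqrt{1+t-s}$. To do so, they test the relative energy equation against the solution of an auxiliary elliptic problem. Their derivative estimates use a specially constructed temperature multiplier, separate estimates for the transverse fields, and an extra truncation argument when $\beta=0$.

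### What is new

The contribution is the proof, which has two new parts.

1. **A pointwise inequality along particle paths (Lemma 2).** The same function $G$ appears in the diffusion term of (2) and contains both $\theta$ and $|b|^2$. An explicit bounded double primitive of $E$ therefore controls the time integrals of both at each fixed $x$. This bounds $v$ for all $\beta\ge0$ at once, with no elliptic problem, truncation or estimate of $v_x$.

2. **A triangular system of energy estimates (Section 5).** All five components of $U$ are treated together, and the estimates are the same for every $\beta$. The inequalities that give boundedness also give the exponential rate, so there is no separate convergence argument or small-data theory.

The other ingredients are known, and we prove them again. The entropy identity and the equation (9) for $v$ come from [8, 7]. The variable $\mu v_x/v-u$ goes back to Kanel' [5]. The comparison inequality (10) is standard; see [11, Lemma 3.9]. Two further ideas appear in [9]: lower bounds follow because the set of cold times has bounded measure, and square-root growth of the magnetic term is dominated by linear damping.

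## 2. Preliminaries

**Notation.** We write $\langle f\rangle=\int_0^1f\,dx$, and $\|\cdot\|$, $\|\cdot\|_\infty$ for the $L^2$ and $L^\infty$ norms in $x$. A prime denotes $d/dt$. The positive constants $c,C$ depend only on the quantities listed in the theorem, and $A\lesssim B$ means $A\le CB$. All times lie in $[0,T_*)$, and differential relations hold for almost every $t$.

**Normalization.** Substitute $v=v_s\tilde v$, $\theta=\theta_s\tilde\theta$, $(u,w)=v_s^{1/2}(\tilde u,\tilde w)$ and $t=v_s^{1/2}\tilde t$. This preserves (1)–(3) and changes only the six positive coefficients, by powers of $v_s$ and $\theta_s$. So we assume $v_s=\theta_s=1$. Conservation of mass and energy then gives

$$
\langle v\rangle=1,\qquad \langle E\rangle=c_v,\qquad\text{and hence}\qquad \langle\theta\rangle\le1,\quad \langle vp\rangle\le C. \tag{4}
$$

**Entropy.** Multiply the last three equations in (1) by $u,w,b$ and subtract them from (2). This gives

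$$
c_v\theta_t=q_x+f, \tag{5}
$$

where

$$
q=\frac{\kappa\theta^\beta\theta_x}{v},\qquad f=Q-\frac{R\theta u_x}{v},\qquad
Q=\frac{\mu u_x^2+\lambda|w_x|^2+\nu|b_x|^2}{v}.
$$

Define

$$
H=-R\langle\ln v\rangle-c_v\langle\ln\theta\rangle,\qquad
V=\Big\langle\frac{\kappa\theta^{\beta-2}\theta_x^2}{v}+\frac Q\theta\Big\rangle .
$$

Both terms of $H$ are nonnegative, by (4) and Jensen's inequality. Dividing (5) by $\theta$ and integrating gives $H'=-V$. Consequently

$$
\int_0^{T_*}V\,dt\le H(0)\le C,\qquad
\langle\theta\rangle\ge e^{\langle\ln\theta\rangle}\ge e^{-H(0)/c_v}=:2\alpha. \tag{6}
$$

Let $m(t)=\min_x\theta$, $M(t)=\max_x\theta$ and $N(t)=\|U\|_\infty$. Note that $m\le1$ and $M\ge2\alpha$. The Cauchy–Schwarz inequality, with $\langle v\rangle=1$ and $U(0,t)=0$, gives

$$
\omega:=\int_m^Ms^{\beta/2-1}\,ds\le\langle\theta^{\beta/2-1}|\theta_x|\rangle\lesssim V^{1/2}, \tag{7}
$$

$$
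N\le\langle|U_x|\rangle\lesssim V^{1/2}\langle v\theta\rangle^{1/2}. \tag{8}
$$

**Kazhikhov's equation for $v$.** Put $\sigma=\mu u_x/v-p$ and $h=\int_0^xu\,dy$. Then $h_t=\sigma-\sigma(0,t)$, and

$$
\langle vh\rangle'=\langle v\sigma\rangle-\sigma(0,t)+\langle u_xh\rangle=-\sigma(0,t)-a(t),\qquad a:=\langle vp+u^2\rangle .
$$

Thus $\varphi=h-\langle vh\rangle$ satisfies $\varphi_t=\sigma+a=\mu(\ln v)_t-p+a$. In terms of $z=ve^{-\varphi/\mu}$, this reads

$$
\mu z_t=\big(\tfrac12|b|^2-a\big)z+R\,e^{-\varphi/\mu}\,\theta. \tag{9}
$$

By (4) and (6),

$$
|\varphi|\le2\|u\|\le C,\qquad c\le a\le C,\qquad cv\le z\le Cv .
$$

The function $z$, like the primitives in Section 4, lies in $H^1(0,T;C[0,1])$ for $T<T_*$. We may therefore integrate in time at every fixed $x$.

## 3. The lower bounds

**Lemma 1.** *We have $v\ge c$ and $\theta\ge c$.*

*Proof.* Call a time $t$ *warm* if $m(t)\ge\alpha$, and *cold* otherwise. At a cold time, $\omega\ge\int_\alpha^{2\alpha}s^{\beta/2-1}ds\ge c$, so $V\ge c$ by (7). By (6), the cold times have measure at most $C$. Hence there is a constant $L$ such that, for $t\ge L$, the warm times in $[t-L,t]$ have measure at least $1$.

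Equation (9) gives $z_t+Cz\ge c\,m$, so

$$
z(x,t)\ge ce^{-Ct}+c\int_0^te^{-C(t-s)}m(s)\,ds .
$$

For $t\le L$ the first term is at least $ce^{-CL}$. For $t\ge L$ the second is at least $c\alpha e^{-CL}$. Thus $v\ge c$.

Completing the square in $u_x$ now gives $f\ge-R^2\theta^2/(4\mu v)\ge-c_v\gamma\theta^2$ for a constant $\gamma$. Fix $s$, and let $\ell$ solve $\ell'=-\gamma\ell^2$ with $\ell(s)=m(s)$. Testing (5) with $(\ell-\theta)_+$ yields

$$
\frac{c_v}2\frac d{dt}\|(\ell-\theta)_+\|^2
\le-\int_{\{\theta<\ell\}}q\theta_x\,dx+c_v\gamma\big\langle(\theta^2-\ell^2)(\ell-\theta)_+\big\rangle\le0 .
$$

So $\theta\ge\ell$ for $t\ge s$, that is,

$$
\frac1{m(t)}\le\frac1{m(s)}+\gamma(t-s). \tag{10}
$$

Take $s=0$ if $t\le L$, and a warm $s\in[t-L,t]$ otherwise. This gives $\theta\ge c$. $\square$

In particular, (4) now implies $\|U\|\le C$, and therefore

$$
\|U\|^2\lesssim\min(1,N). \tag{11}
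$$

## 4. The upper bound for the specific volume

Set

$$
g(x,t)=G(x,t)-K(m(t))\ge0 .
$$

Since $m\le1$, we have $K(\theta)\le K(1)+g$. So $g$ controls both unknown coefficients in (9):

$$
|b|^2\lesssim g,\qquad \theta\lesssim1+g. \tag{12}
$$

**Lemma 2.** *There is a function $\chi(x,t)$ with $|\chi|\le2c_v$ such that*

$$
g\le\chi_t+C\,(V^{1/2}+V). \tag{13}
$$

*Consequently, for every $x\in[0,1]$ and all $s\le t$,*

$$
\int_s^tg(x,\tau)\,d\tau\le C+C\sqrt{t-s}. \tag{14}
$$

*Proof.* Define

$$
\Psi=\int_0^xE\,dy,\qquad \psi=\int_0^xv\Psi\,dy,\qquad \chi=\psi+\langle v\psi\rangle-2\langle\psi\rangle .
$$

By (4), both $\Psi$ and $\psi$ take values in $[0,c_v]$, so $|\chi|\le2c_v$.

The fluxes in (2) vanish at $x=0$, so $\Psi_t=G_x/v-up+w\cdot b$. Since $v_t\Psi=(u\Psi)_x-uE$, we get

$$
(v\Psi)_t=(G+u\Psi)_x-u(E+vp)+v\,w\cdot b .
$$

By (4) and $2v|b|\le v+v|b|^2$, we have $\langle E+vp+v|b|\rangle\le C$. Integrating over $(0,x)$ therefore gives

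$$
\psi_t=G-G(0,t)+O(N),
$$

where $O(N)$ denotes a term bounded by $CN(t)$ uniformly in $x$. Also

$$
\langle v\psi\rangle'=\langle v\psi_t\rangle-\langle uv\Psi\rangle=\langle v\psi_t\rangle+O(N).
$$

Because $\langle v\rangle=1$, any function of $t$ alone cancels in the combination defining $\chi$. This applies to $G(0,t)$ and to $K(m)$, so

$$
\chi_t=g+\langle vg\rangle-2\langle g\rangle+O(N). \tag{15}
$$

It remains to estimate $\langle g\rangle$ and $N$. For every $\beta\ge0$ we have $M^{\beta/2}=m^{\beta/2}+\frac\beta2\omega\le1+\frac\beta2\omega$. Hence

$$
K(\theta)-K(m)=\kappa\int_m^\theta s\cdot s^{\beta/2}\cdot s^{\beta/2-1}\,ds
\le\kappa\,\theta\,\big(1+\tfrac\beta2\omega\big)\,\omega .
$$

Using $\langle\theta\rangle\le1$, (7) and (11), we obtain $\langle g\rangle\lesssim V^{1/2}+V+N$. By (8) and (12), $N\lesssim V^{1/2}(1+\langle vg\rangle^{1/2})$. Thus (15) gives

$$
g+\langle vg\rangle\le\chi_t+C(V^{1/2}+V)+CV^{1/2}\langle vg\rangle^{1/2}.
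$$

The last term is at most $\langle vg\rangle+CV$, which proves (13). Integrating in time and using (6) and the Cauchy–Schwarz inequality gives (14). $\square$

**Corollary 3.** *We have $v\le C$.*

*Proof.* Fix $x$. By (9) and (12), $y=1+z$ satisfies

$$
y_t\le(C_1g-2c_1)\,y+C
$$

for some constants $C_1,c_1>0$. By (14), $\int_s^t(C_1g-2c_1)\,d\tau\le C-c_1(t-s)$. Therefore

$$
y(x,t)\lesssim e^{-c_1t}y(x,0)+\int_0^te^{-c_1(t-s)}\,ds\le C.\qquad\square
$$

## 5. Energy estimates and exponential decay

From now on we use $c\le v\le C$ and $\theta\ge c$ without comment. Put $r=\mu v_x/v-u$ and

$$
\Theta=\|\theta-1\|^2,\qquad S=\|r\|^2,\qquad X=\|U_x\|^2,\qquad Z=\langle vq^2\rangle,\qquad W=V+X .
$$

The functions $\Theta,S,X,Z$ are locally absolutely continuous and are at most $C$ at $t=0$. Since $Z=\langle (K(\theta)_x)^2/v\rangle$, we have

$$
X'=-2\langle U_t\cdot U_{xx}\rangle,\qquad
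Z'=-2\langle K(\theta)_t\,q_x\rangle-\langle u_xq^2\rangle. \tag{16}
$$

To justify (16), mollify $U$ and $K(\theta)$ in time, which preserves their boundary conditions, and integrate by parts. One can pass to the limit because both lie in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and $1/v\in H^1(0,T;H^1)$.

### Step 1. Elementary inequalities

We have $\|U\|\le N\le X^{1/2}$, and each component of $U_x$ has mean zero. Hence

$$
\|v_x\|^2\lesssim S+\min(1,X),\qquad
\|U_x\|_\infty^2\le2X^{1/2}\|U_{xx}\|\lesssim\|U_{xx}\|^2. \tag{17}
$$

The definition of $V$ gives $\|\theta_x/\theta\|\lesssim V^{1/2}$. Write $\bar\theta=\langle\theta\rangle\le1$. Then

$$
\|\theta-\bar\theta\|\le\big\|\theta^{1/2}+\bar\theta^{1/2}\big\|\,\big\|\theta^{1/2}-\bar\theta^{1/2}\big\|_\infty
\le\langle\theta^{-1/2}|\theta_x|\rangle\le\|\theta_x/\theta\|\lesssim V^{1/2}.
$$

Also $0\le1-\bar\theta\lesssim\|U\|^2\lesssim N\lesssim V^{1/2}$, by (4), (11) and (8). Therefore

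$$
\Theta\lesssim V,\qquad
\|\theta-1\|_\infty^2\le\Theta+2\Theta^{1/2}\|\theta_x\|\lesssim V+V^{1/2}\|\theta_x\|. \tag{18}
$$

### Step 2. The function $W$ is integrable

Let $H_1=c_v(1-\bar\theta)-R\langle\ln v\rangle$. Then $0\le H_1\le H$, because $1-\theta\le-\ln\theta$. Integrating (5) and using (18),

$$
H_1'=-\langle Q\rangle+R\big\langle(\theta-1)u_x/v\big\rangle\le-cX+C\Theta\le-cX+CV .
$$

Recall that $H'=-V$. For a large constant $A_0$, the function $H_2=H_1+A_0H$ therefore satisfies

$$
H_2'+cW\le0,\qquad 0\le H_2\lesssim H. \tag{19}
$$

In particular, $\int_0^{T_*}W\,dt\le C$.

### Step 3. A triangular system

Let $J=W\,(1+\Theta+S^2+X)$. We claim that

$$
\Theta'+c\|\theta_x\|^2\lesssim J, \tag{20}
$$

$$
(S+S^2)'+c(S+S^2)\lesssim J+\|\theta_x\|^2, \tag{21}
$$

$$
X'+c\|U_{xx}\|^2\lesssim J+\|\theta_x\|^2+S. \tag{22}
$$

*Proof of (20).* Multiply (5) by $\theta-1$ and use (18):

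$$
\Theta'+c\|\theta_x\|^2\lesssim\|\theta-1\|_\infty\langle|f|\rangle\lesssim\big(V^{1/2}+\|\theta_x\|\big)\langle|f|\rangle .
$$

Since $\langle|f|\rangle^2\lesssim X^2+(1+\Theta)X\le J$, Young's inequality gives (20).

*Proof of (21).* The first two equations in (1) give $r_t=p_x$, that is,

$$
r_t+\frac{R\theta}{\mu v}\,r=-\frac{R\theta u}{\mu v}+\frac{R\theta_x}{v}+b\cdot b_x .
$$

Multiply by $r$, and apply Young's inequality to the first two terms on the right:

$$
S'+c\langle\theta r^2\rangle
\lesssim\langle\theta u^2\rangle+\langle\theta_x^2/\theta\rangle+N\|b_x\|S^{1/2}
\lesssim X(1+S^{1/2})+V^{1/2}\|\theta_x\| .
$$

Now use $\langle\theta r^2\rangle\ge cS$ and multiply by $1+2S$. This gives (21), because

$$
(1+S)V^{1/2}\|\theta_x\|\lesssim J+\|\theta_x\|^2. \tag{23}
$$

*Proof of (22).* The last three equations in (1) have the form $U_t=DU_{xx}+F$. The matrix $D$ is diagonal, with entries $\mu/v$, $\lambda/v$ and $\nu/v^2$, and

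$$
|F|\lesssim(1+|v_x|+|b|)\,|U_x|+\theta|v_x|+|\theta_x| .
$$

Multiply by $-U_{xx}$, and use (16)–(18) and $\|b\|\le C$:

$$
\begin{aligned}
X'+c\|U_{xx}\|^2\lesssim\|F\|^2
&\lesssim(1+S)\big(\|U_x\|_\infty^2+\|\theta-1\|_\infty^2\big)+\|v_x\|^2+\|\theta_x\|^2\\
&\lesssim(1+S)\big(X^{1/2}\|U_{xx}\|+V+V^{1/2}\|\theta_x\|\big)+S+X+\|\theta_x\|^2 .
\end{aligned}
$$

Absorbing $\|U_{xx}\|$ by Young's inequality costs $C(1+S)^2X\lesssim J$. With (23), this proves (22).

Now let

$$
Y=X+A_1(S+S^2)+A_2\Theta .
$$

Choose $A_1$ large enough to absorb the term $S$ in (22). Then choose $A_2$ large enough to absorb the terms $\|\theta_x\|^2$ in (21) and (22). Since $X+\Theta\lesssim W$, we obtain

$$
Y'+c\big(Y+\|U_{xx}\|^2\big)\le CW(1+Y).
$$

As $W$ is integrable, Gronwall's inequality gives $Y\le C$. Hence

$$
Y'+c\big(Y+\|U_{xx}\|^2\big)\le CW,\qquad \int_0^{T_*}\|U_{xx}\|^2\,dt\le C. \tag{24}
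$$

### Step 4. The temperature gradient

Since $m\le1$ and $K(\theta)_x=vq$,

$$
K(M)\le K(1)+\langle v|q|\rangle\le K(1)+Z^{1/2}. \tag{25}
$$

In particular, $\theta^\beta\lesssim1+Z$. Insert $c_vK(\theta)_t=\kappa\theta^\beta(q_x+f)$ into (16) to get

$$
Z'+\frac\kappa{c_v}\langle\theta^\beta q_x^2\rangle\le\frac\kappa{c_v}\langle\theta^\beta f^2\rangle+C\|u_x\|_\infty Z .
$$

Since $q(0,t)=0$, Poincaré's inequality gives $\langle\theta^\beta q_x^2\rangle\ge cZ$. By (17) and $Y\le C$,

$$
\|f\|^2\lesssim\|U_x\|_\infty^2(X+1+\Theta)\lesssim\|U_{xx}\|^2 .
$$

Applying Young's inequality to $\|u_x\|_\infty Z$ and using (17) again, we find

$$
Z'+cZ\le C\|U_{xx}\|^2(1+Z).
$$

By (24) and Gronwall's inequality, $Z\le C$. Thus (25) gives $\theta\le C$, the last of the four pointwise bounds. Moreover,

$$
Z'+cZ\le C\|U_{xx}\|^2. \tag{26}
$$

### Step 5. Exponential decay

Let $\mathcal L=Z+A_3Y+A_4H_2$, with $A_3$ and then $A_4$ large. Adding (26), (24) and (19) with these weights gives

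$$
\mathcal L'+c\,(Y+Z)\le0. \tag{27}
$$

By (17), Poincaré's inequality and $\|\theta_x\|^2\lesssim Z$,

$$
\|(v-1,U)\|_{H^1}^2+\|\theta-1\|^2\lesssim Y,\qquad
\|(v-1,\theta-1,U)\|_{H^1}^2\lesssim Y+Z\lesssim\mathcal L. \tag{28}
$$

Finally, let $\Phi(s)=s-1-\ln s$, so that $\Phi(s)\le(s-1)^2/s$. By (4) and (28),

$$
H=\Big\langle R\,\Phi(v)+c_v\Phi(\theta)+\frac{u^2+|w|^2+v|b|^2}{2}\Big\rangle\lesssim\|(v-1,\theta-1,U)\|^2\lesssim Y .
$$

Hence $\mathcal L\lesssim Y+Z$, and (27) becomes $\mathcal L'+2\eta\mathcal L\le0$ for a constant $\eta>0$. Since $\mathcal L(0)\le C$, (28) gives

$$
\|(v-1,\theta-1,U)(t)\|_{H^1}\le Ce^{-\eta t}.
$$

Together with Lemma 1, Corollary 3 and Step 4, this proves the theorem. $\blacksquare$
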